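\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{rk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ol}{\overline}

\title{Sign and rigidity of the CR renormalized energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express Dietrich's CR invariant renormalized energy of maps, in every dimension, through the Siu--Sampson form, and we compute it explicitly in dimension $5$. For targets of nonpositive complex sectional curvature, we give conditions under which it has a sign in dimensions $3$ and $5$, and we show that CR-harmonic maps from starshaped $3$-manifolds are CR-pluriharmonic. On the standard spheres, the curvature hypothesis is necessary for the sign, and both ranges of dimensions are optimal.
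\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Dirichlet energy of a map between Riemannian manifolds is nonnegative, and its critical points minimize it when the target has nonpositive curvature. It is conformally invariant only on surfaces. B\'erard found a conformally invariant substitute in every even dimension \cite{Ber13}, whose critical points in dimension $4$ were studied by Biquard and Madani \cite{BM11}.

Dietrich constructed the CR analogue \cite[Theorem 1.1]{Die18}. Given a compact strictly pseudoconvex manifold $M^{2n+1}$ and a Riemannian manifold $(N,h)$, he obtains a CR invariant functional $F_n$ on $C^\infty(M,N)$, the \emph{renormalized energy}. Its critical points, the \emph{CR-harmonic maps}, solve an equation of order $2n+2$. For $n\geq2$ his theorem identifies only the principal part of $F_n$, and \cite[Section 5]{Die18} explains why his computation stops there. The sign of $F_n$ and the classification of its critical points are not addressed.

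More is known for $N=\R$, where $F_n$ is, up to a constant, the quadratic form of the critical CR GJMS operator (see \cite{Mar18}). On the sphere its kernel consists of the CR-pluriharmonic functions, in all dimensions, by Graham's theorem \cite{Gra83}; see also \cite{GL88}. Takeuchi proved that it is nonnegative, with the same kernel, on embeddable $3$-manifolds \cite{Tak20}. He recently showed that it is always bounded below, although it may have negative eigenvalues \cite{Tak26}. The five-dimensional operator is studied in \cite{CG17,Cas21}, and we claim no novelty in the scalar case. For curved targets, CR versions of the Siu--Sampson method \cite{Siu80,Sam86} were developed by Petit \cite{Pet02}, by Chong, Dong, Ren and Yang \cite{CDRY15}, and by Li and Son \cite{LS17}. Their rigidity theorems concern second order equations that depend on the contact form.

We determine here the lower order terms of $F_n$ and use them to treat curved targets. Let
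$$K(a,b):=\langle\mathcal R^h_{a,b}\ol b,\ol a\rangle,\qquad a,b\in T_pN\otimes\C,$$
be the \emph{complex sectional curvature}. The condition $K\le0$ holds when the curvature operator is nonpositive, for instance on locally symmetric spaces of noncompact type. In a unitary frame, with $A$ the pseudohermitian torsion, we attach to a map $\varphi$ the quantities
\begin{equation}\label{BQ}
w:=\varphi_{\gamma\bar\gamma},\qquad B_{\alpha\bar\beta}:=\varphi_{\alpha\bar\beta}-\tfrac1n w\,\delta_{\alpha\beta},\qquad Q_\alpha:=\varphi_{\bar\gamma\gamma\alpha}+inA_{\alpha\beta}\varphi_{\bar\beta}.
\end{equation}
We call $\varphi$ \emph{CR-pluriharmonic} if $B=0$ and $Q=0$. We call a $3$-manifold \emph{starshaped} if it bounds a complex collar carrying a real holomorphic vector field nowhere tangent to it. Sasakian $3$-manifolds and boundaries of strictly convex domains of $\C^2$ are starshaped. Our main result gathers Theorems \ref{formula}, \ref{five}, \ref{sign3}, \ref{sign5} and \ref{rigid}.

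\begin{theo}\label{main}
Let $(M^{2n+1},H,J,\theta)$ be a compact connected strictly pseudoconvex pseudohermitian manifold, $(N,h)$ a Riemannian manifold, and $\varphi\in C^\infty(M,N)$.
\begin{enumerate}
\item For every $n$, $F_n(\varphi)$ is given by the boundary formula \eqref{Fn}. For $n=2$,
\begin{equation}\label{F2}
\begin{split}
F_2(\varphi)={}&-\int_M\Big(|Q|^2-\sum_\alpha K(w,\varphi_\alpha)+\frac{\Scal}{3}\big(|B|^2-2K(\varphi_1,\varphi_2)\big)\Big)\theta\wedge d\theta^2\\
&+\frac12\int_M\langle d^c_b\varphi\wedge Dd^c_b\varphi\rangle\wedge W_\theta,
\end{split}
\end{equation}
where $d^c_b\varphi$ is defined in \eqref{dcb}, and the $2$-form $W_\theta$ of \eqref{W} vanishes exactly when $\theta$ is pseudo-Einstein.
\item Assume $K\leq0$. Then $(-1)^{n+1}F_n(\varphi)\geq0$, with equality if and only if $\varphi$ is CR-pluriharmonic, in each of the following cases:
\begin{enumerate}
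\item $n=1$, $N$ is complete, and $M$ bounds a compact K\"ahler surface over which $\varphi$ extends continuously;
\item $n=2$, and $M$ has a pseudo-Einstein contact form with $\Scal\geq0$.
\end{enumerate}
\item Assume $K\le0$, $n=1$, and $M$ starshaped. If $\varphi$ is CR-harmonic, then it is CR-pluriharmonic.
\end{enumerate}
\end{theo}

Every embeddable $3$-manifold bounds a compact K\"ahler surface \cite{HL75,Lem95}. Thus (2a) applies to all null-homotopic maps from such manifolds, and it contains Takeuchi's theorem. Examples \ref{torus} and \ref{tube} show that neither the extension hypothesis in (2a) nor starshapedness in (3) can be dropped. The remaining restrictions are already forced on the spheres, by Proposition \ref{converse} and Theorem \ref{counter}:

\begin{theo}\label{sharp}
Let $M=\Sph^{2n+1}$ be the standard CR sphere.
\begin{enumerate}
\item If $n\le2$ and $N$ is complete, then $(-1)^{n+1}F_n\geq0$ on $C^\infty(M,N)$ if and only if $K\le0$.
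\item If $n\geq3$, then $F_n$ takes both signs on maps into Cartan--Hadamard manifolds whose curvature operator is arbitrarily close to $-1$.
\item If $n\geq2$, there are CR-harmonic maps into such manifolds which are not CR-pluriharmonic.
\end{enumerate}
\end{theo}

In particular, Graham's theorem on the sphere extends to all targets with $K\leq0$ if and only if $n=1$. For $n\geq3$, formula \eqref{Fn} still involves the Taylor coefficients of the formal harmonic extension, which we do not eliminate.

Section \ref{ach} recalls the metric from which $F_n$ is built. Section \ref{plh} computes the Siu--Sampson form along the boundary, and Section \ref{ren} relates it to $F_n$. The sign is studied in Section \ref{sgn} and the critical points in Section \ref{crit}. Section \ref{high} contains the counterexamples in higher dimension.

Greek indices run over $\{1,\dots,n\}$ and are summed when repeated; Latin indices run over $\{0,\dots,n\}$. The metric $h=\langle\cdot,\cdot\rangle$ is extended bilinearly, and $|a|^2=\langle a,\ol a\rangle$. We write $\mathcal R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $d^c=i(\ol\partial-\partial)$.

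\section{Asymptotically complex hyperbolic K\"ahler metrics}\label{ach}

We regard $M$ as the strictly pseudoconvex boundary of a complex collar $\ol X$. Such a collar exists when $M$ is embeddable, hence whenever $n\geq2$ \cite{BdM75,HL75}. Otherwise its complex structure is only formal, as in \cite{Die18}. The identities of Sections \ref{ach}--\ref{ren} then hold to infinite order along $M$, which is all that those sections require.

Let $r\geq0$ be a defining function with $-d^cr|_{TM}=\theta$, and set $\lambda:=-dd^cr$. We orient $M_t:=\{r=t\}$ as the boundary of $\{r\geq t\}$, and put $\theta_t:=-d^cr|_{TM_t}$. Let $(Z_\alpha)$ be a $\lambda$-unitary frame of $T^{1,0}\ol X\cap\ker\partial r$. Let $Z_0$ be the $(1,0)$-field that is $\lambda$-orthogonal to it and satisfies $Z_0r=1/\sqrt2$. If $(\zeta^j)$ is the dual coframe and $\mu^j:=i\zeta^j\wedge\ol{\zeta^j}$, then
$$\mu^0=dr\wedge d^cr,\qquad\lambda=\kappa\mu^0+\mu^1+\dots+\mu^n$$
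for some function $\kappa$. Along $M$ we have $Z_0=(\nu+iR)/\sqrt2$, where $R$ is the Reeb field and $\nu:=JR$ satisfies $\nu r=1$. The forms $\theta^\alpha:=\zeta^\alpha|_{TM}$ are an admissible coframe with $d\theta=i\theta^\alpha\wedge\theta^{\bar\alpha}$. For any vector field $Y$,
\begin{equation}\label{vol}
\iota_Y(\mu^0\wedge\dots\wedge\mu^n)|_{TM}=-\frac{Yr}{n!}\,\theta\wedge d\theta^n.
\end{equation}

In holomorphic coordinates, put $\mathcal J[\rho]:=\rho^{n+2}\det(-\partial_j\partial_{\bar k}\log\rho)$. Fefferman \cite{Fef76} constructed defining functions with $\mathcal J[\rho]=1+O(r^{n+2})$. They patch together as a density, so $\omega_g:=-dd^c\log\rho$ is globally defined. This is the K\"ahler form of the approximately Einstein metric $g$ used in \cite{Die18}. Writing locally $r=e^v\rho$, we get
$$\omega_g=-dd^c\log r+\Pi=\frac{\mu^0}{r^2}+\frac\lambda r+\Pi,$$
where $\Pi=dd^cv$ is a closed $(1,1)$-form, globally defined and smooth on $\ol X$. The entries of the inverse of $\omega_g$ are $O(r)$, and every smooth form $\xi=i\sum\xi_{j\bar k}\zeta^j\wedge\ol{\zeta^k}$ satisfies
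\begin{equation}\label{trace}
\tr_{\omega_g}\xi=r\,\xi_{\alpha\bar\alpha}+O(r^2).
\end{equation}

Let $\omega_\alpha{}^\beta$ be the Tanaka--Webster connection forms and $\Scal:=\Ric_{\alpha\bar\alpha}$. Following Lee \cite{Lee88}, consider the closed form
\begin{equation}\label{W}
W_\theta:=i\,d\omega_\alpha{}^\alpha-\tfrac1n d(\Scal\,\theta)\equiv i\big(\Ric_{\alpha\bar\beta}-\tfrac{\Scal}n\delta_{\alpha\beta}\big)\theta^\alpha\wedge\theta^{\bar\beta}\pmod\theta.
\end{equation}
When $n\geq2$, a closed $2$-form $\theta\wedge\xi$ must vanish, since $d\theta\wedge\xi\equiv0$ modulo $\theta$. So $W_\theta=0$ if and only if $\theta$ is pseudo-Einstein.

\begin{lemm}\label{normal}
Let $n\geq2$. Given $\theta$, one can choose $r$ so that, along $M$,
$$\kappa=\frac{2\,\Scal}{n(n+1)}\qquad\text{and}\qquad\Pi|_{TM}=-\frac2{n+2}W_\theta.$$
\end{lemm}

\begin{proof}
Replacing $r$ by $re^{rk}$ preserves $\theta$ and subtracts $k\lambda$ from $\Pi|_H$. We may therefore assume $\Pi_{\alpha\bar\alpha}=0$ on $M$. By \eqref{trace},
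$$\frac{\mathcal J[r]}{\mathcal J[\rho]}=e^{(n+2)v}\frac{(\omega_g-\Pi)^{n+1}}{\omega_g^{n+1}}=e^{(n+2)v}\big(1+O(r^2)\big).$$
The formula of Li and Luk \cite{LL06}, applied to the defining function $-2r$, whose transverse curvature is $\kappa/2$, reads
$$\Ric_{\alpha\bar\beta}=-\partial\ol\partial\log\mathcal J[r](Z_\alpha,\ol{Z_\beta})+\tfrac{n+1}2\kappa\,\delta_{\alpha\beta}.$$
Hence $\Ric_{\alpha\bar\beta}=-\frac{n+2}2\Pi_{\alpha\bar\beta}+\frac{n+1}2\kappa\,\delta_{\alpha\beta}$. The trace gives $\kappa$. The trace-free part shows that the closed form $\Pi|_{TM}+\frac2{n+2}W_\theta$ vanishes modulo $\theta$, so it is zero.
\end{proof}

\section{CR-pluriharmonic maps}\label{plh}

\subsection{The Siu--Sampson form}

Let $u$ be a smooth map from a complex manifold to $N$, and let $D$ be the covariant exterior derivative on forms with values in $u^*TN$. Set $d^cu:=-du\circ J$ and
$$e:=\langle du\wedge d^cu\rangle,\qquad\eta:=Dd^cu,\qquad\chi:=\langle d^cu\wedge\eta\rangle,\qquad\sigma:=d\chi.$$
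These forms commute with holomorphic pullbacks. The form $e$ has type $(1,1)$, and so does $\eta$ because $Ddu=0$. In any $(1,0)$-frame $(Z_j)$, with $\zeta^j$ and $\mu^j$ as above, we write
$$u_j:=du(Z_j),\qquad\eta=2i\sum u_{j\bar k}\,\zeta^j\wedge\ol{\zeta^k}.$$
The map is \emph{pluriharmonic} if $\eta=0$. For a K\"ahler form $\omega$, its tension field is $\tau(u)=\tr_\omega\eta$.

The next lemma is the computation of Siu and Sampson, stated without assuming harmonicity.

\begin{lemm}\label{SS}
We have $d^ce=-\chi$, so $\sigma$ has type $(2,2)$. For $j<k$, the coefficient of $\sigma$ on $\mu^j\wedge\mu^k$ is $-8S_{jk}$, where
$$S_{jk}:=|u_{j\bar k}|^2-\langle u_{j\bar j},u_{k\bar k}\rangle-K(u_j,u_k).$$
\end{lemm}

\begin{proof}
Separating types in $de=-\langle du\wedge\eta\rangle$ gives $\partial e=-\langle\partial u\wedge\eta\rangle$ and its conjugate. Hence $d^ce=-\chi$. Next,
$$\sigma=\langle\eta\wedge\eta\rangle-\langle d^cu\wedge u^*\mathcal R^h\wedge d^cu\rangle.$$
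The first term has coefficient $8\langle u_{j\bar j},u_{k\bar k}\rangle-8|u_{j\bar k}|^2$.

We evaluate $\langle d^cu\wedge u^*\mathcal R^h\wedge d^cu\rangle$ on $(Z_j,\ol{Z_j},Z_k,\ol{Z_k})$, where $\mu^j\wedge\mu^k$ takes the value $-1$. With $du$ in place of $d^cu$, this would be a sum of twelve terms adding up to $0$, by the Bianchi identity. In four of them the two outer arguments have the same type, and each of these equals $-K(u_j,u_k)$. Passing to $d^cu$ reverses their signs and preserves the other eight. The value is thus $8K(u_j,u_k)$, which gives the stated coefficient.
\end{proof}

\subsection{Computation along the boundary}

For $\varphi\in C^\infty(M,N)$, subscripts denote successive covariant derivatives with respect to the Tanaka--Webster connection and the Levi-Civita connection of $h$. The sub-Laplacian is $\Delta_b\varphi:=-\varphi_{\gamma\bar\gamma}-\varphi_{\bar\gamma\gamma}$, denoted by $\delta_b^{\theta,h}T\varphi$ in \cite{Die18}. The identity $Dd\varphi=0$ gives $\varphi_{\alpha\beta}=\varphi_{\beta\alpha}$ and $\varphi_{\alpha\bar\beta}-\varphi_{\bar\beta\alpha}=i\delta_{\alpha\beta}R\varphi$. In particular $2w=-\Delta_b\varphi+inR\varphi$. Define the real $1$-form
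\begin{equation}\label{dcb}
d^c_b\varphi:=i(\varphi_{\bar\alpha}\theta^{\bar\alpha}-\varphi_\alpha\theta^\alpha)+\tfrac1n\Delta_b\varphi\,\theta=i\,d\varphi-2i\varphi_\alpha\theta^\alpha-\tfrac2nw\,\theta.
\end{equation}
For functions, this is twice the operator $d^c_{\mathrm{CR}}$ of \cite{Tak20} when $n=1$, and $B$ and $Q$ are the operators of Graham and Lee \cite{GL88}.

\begin{lemm}\label{bdry}
We have
\begin{equation}\label{Ddcb}
Dd^c_b\varphi=2iB_{\alpha\bar\beta}\,\theta^\alpha\wedge\theta^{\bar\beta}+\tfrac2n\,\theta\wedge\big(Q_\alpha\theta^\alpha+\ol{Q_\alpha}\theta^{\bar\alpha}\big).
\end{equation}
If $u\in C^\infty(\ol X,N)$ extends $\varphi$, and $f:=-\nu u-\frac1n\Delta_b\varphi$, then on $M$
$$d^cu|_{TM}=d^c_b\varphi+f\theta,\qquad u_{\alpha\bar\beta}=B_{\alpha\bar\beta}+\tfrac12f\delta_{\alpha\beta}.$$
If $f=0$, then moreover $u_0=\frac{\sqrt2}nw$ and $u_{\alpha\bar0}=\frac{\sqrt2}nQ_\alpha$ on $M$.
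\end{lemm}

\begin{proof}
Differentiate the last expression in \eqref{dcb}, using $d\theta^\alpha=\theta^\beta\wedge\omega_\beta{}^\alpha+A_{\bar\alpha\bar\beta}\,\theta\wedge\theta^{\bar\beta}$. There is no term in $\theta^\alpha\wedge\theta^\beta$. The coefficient of $\theta^\alpha\wedge\theta^{\bar\beta}$ is $2iB_{\alpha\bar\beta}$, and that of $\theta\wedge\theta^{\bar\beta}$ is
$$\tfrac2nw_{\bar\beta}-2iA_{\bar\alpha\bar\beta}\varphi_\alpha=\tfrac2n\ol{Q_\beta}.$$
Since the form is real, this proves \eqref{Ddcb}.

The forms $d^cu$ and $d^c_b\varphi$ agree on $H$, and $d^cu(R)=-\nu u$. So $d^cu|_{TM}=d^c_b\varphi+f\theta$. Applying $D$ and restricting to $H$ gives $u_{\alpha\bar\beta}$. If $f=0$, then $\sqrt2u_0=-\frac1n\Delta_b\varphi+iR\varphi=\frac2nw$. Finally $R=i(\ol{Z_0}-Z_0)/\sqrt2$, so that $\frac2nQ_\alpha=\eta(R,Z_\alpha)=\sqrt2\,u_{\alpha\bar0}$.
\end{proof}

Thus $d^c_b\varphi=d^cu|_{TM}$ for every extension such that $u_{\alpha\bar\alpha}=0$ on $M$. In particular $d^c_b$ does not depend on $\theta$, and neither does the following notion.

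\begin{defi}
The map $\varphi$ is \emph{CR-pluriharmonic} if $Dd^c_b\varphi=0$, that is, if $B=0$ and $Q=0$.
\end{defi}

The boundary value of a pluriharmonic map is CR-pluriharmonic. For $n\geq2$, the definition in \cite{LS17} requires only $B=0$; the two agree for flat targets.

\section{Renormalized energy}\label{ren}

\subsection{A boundary formula}

We recall what we need from \cite[Theorem 3.3 and Section 4.1]{Die18}. Every $\varphi$ has an extension $u\in C^\infty(\ol X,N)$ whose tension field for $g$ is $O(r^{n+1})$. We call such an extension \emph{admissible}. The renormalized energy is the logarithmic coefficient in
$$\frac12\int_{\{\varepsilon<r<\varepsilon_0\}}e\wedge\omega_g^n=E_0\varepsilon^{-n}+\dots+E_{n-1}\varepsilon^{-1}+F_n(\varphi)\log\varepsilon+O(1),$$
and it depends neither on $u$ nor on $r$. Here $e\wedge\omega_g^n=|du|_g^2\,\omega_g^{n+1}/(n+1)$, which is the normalization of the volume used in \cite{Die18}. The extension used there has an additional term in $r^{n+1}\log r$, which only affects the remainder $O(1)$.

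The map $\varphi$ is \emph{CR-harmonic} if it has a smooth extension with tension field $O(r^{n+2})$. This is equivalent to $d_\varphi F_n=0$. By \eqref{trace} and Lemma \ref{bdry}, every admissible extension has $f=0$.

\begin{theo}\label{formula}
For every $n\geq1$, every defining function $r$ and every admissible extension of $\varphi$,
\begin{equation}\label{Fn}
F_n(\varphi)=-\frac12\sum_{k=0}^{n-1}\binom n{k+1}\frac1{k!}\,\frac{d^k}{dt^k}\bigg|_{t=0}\int_{M_t}\chi\wedge\lambda^k\wedge\Pi^{n-1-k}.
\end{equation}
\end{theo}

\begin{proof}
Let $\ell:=\log r$. We have $\omega_g^n=\Pi^n-dd^c\ell\wedge\Theta$, where
$$\Theta:=\sum_{k=0}^{n-1}\binom n{k+1}(-dd^c\ell)^k\wedge\Pi^{n-1-k}$$
is closed and of type $(n-1,n-1)$. The forms $de\wedge d^c\ell$ and $d\ell\wedge d^ce$ have the same $(2,2)$-part, and $d^ce=-\chi$. Therefore
$$e\wedge\omega_g^n=e\wedge\Pi^n-d(e\wedge d^c\ell\wedge\Theta)-\frac{dr}r\wedge\chi\wedge\Theta.$$
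We integrate over $\{\varepsilon<r<\varepsilon_0\}$. The first term stays bounded. By Stokes' theorem, the second gives a polynomial in $\varepsilon^{-1}$ plus a bounded term. With our orientation of $M_t$, the third gives
$$\int_\varepsilon^{\varepsilon_0}\frac{dt}t\int_{M_t}\chi\wedge\Theta.$$
So $-2F_n(\varphi)$ is the constant term in the Laurent expansion of $\int_{M_t}\chi\wedge\Theta$. Since $-dd^c\ell$ restricts to $\lambda/t$ on $M_t$, this is \eqref{Fn}.
\end{proof}

\subsection{Explicit energy in dimension $3$}

\begin{cor}\label{three}
Let $n=1$. Then $F_1(\varphi)=-\frac12\int_M\langle d^c_b\varphi\wedge Dd^c_b\varphi\rangle$. For an arbitrary smooth extension $u$ of $\varphi$,
\begin{equation}\label{reilly}
2F_1(\varphi)=\int_M|f|^2\,\theta\wedge d\theta-\int_M\chi.
\end{equation}
\end{cor}

\begin{proof}
The first formula is \eqref{Fn}. For the second, substitute $d^cu|_{TM}=d^c_b\varphi+f\theta$ in $\chi$. By Stokes' theorem the two cross terms have the same integral, and $\theta\wedge Dd^c_b\varphi=0$ because $B=0$ when $n=1$. The last term is $\langle f\theta\wedge D(f\theta)\rangle=|f|^2\theta\wedge d\theta$.
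\end{proof}

\begin{rk}
By \eqref{Ddcb}, $F_1(\varphi)=-2\int_M\operatorname{Re}\langle Q_1,\varphi_{\bar1}\rangle\,\theta\wedge d\theta$. Integrating by parts,
$$F_1(\varphi)=\frac12\int_M\Big(|\Delta_b\varphi|^2-|R\varphi|^2+4\operatorname{Im}\big(A_{11}\langle\varphi_{\bar1},\varphi_{\bar1}\rangle\big)\Big)\theta\wedge d\theta.$$
In \cite[Theorem 4.4]{Die18} the first term is printed with the opposite sign. The sign found here is the one announced in Theorem 1.1 of that paper.
\end{rk}

\subsection{Explicit energy in dimension $5$}

\begin{theo}\label{five}
Formula \eqref{F2} holds for every contact form on every compact strictly pseudoconvex $5$-manifold.
\end{theo}

\begin{proof}
Choose $r$ as in Lemma \ref{normal}, so that $\kappa=\Scal/3$ and $\Pi|_{TM}=-\frac12W_\theta$. Take an admissible extension, and let $I(t):=\int_{M_t}\chi\wedge\lambda$. By \eqref{Fn},
\begin{equation}\label{FI}
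F_2(\varphi)=-\frac12I'(0)+\frac12\int_M\chi\wedge W_\theta.
\end{equation}
Lemma \ref{SS} gives $\sigma\wedge\lambda=-8(S_{01}+S_{02}+\kappa S_{12})\,\mu^0\wedge\mu^1\wedge\mu^2$. By Cartan's formula and \eqref{vol},
$$I'(0)=\int_M\iota_\nu(\sigma\wedge\lambda)=4\int_M(S_{01}+S_{02}+\kappa S_{12})\,\theta\wedge d\theta^2.$$
On $M$ we have $u_{1\bar1}+u_{2\bar2}=0$, so the terms containing $u_{0\bar0}$ cancel. Lemma \ref{bdry} then yields
\begin{equation}\label{S5}
S_{01}+S_{02}=\frac12\Big(|Q|^2-\sum_\alpha K(w,\varphi_\alpha)\Big),\qquad S_{12}=\frac12|B|^2-K(\varphi_1,\varphi_2).
\end{equation}
It remains to substitute in \eqref{FI}.
\end{proof}

\section{Sign of the energy}\label{sgn}

\subsection{Dimension $3$}

The idea of using the Siu--Sampson identity on a filling is due to Takeuchi \cite{Tak20}, who solves a linear Dirichlet problem for a complete metric. The term $|f|^2$ in \eqref{reilly} has a favourable sign, so we can work with a compact metric instead.

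We use the following theorem, due to Hamilton \cite{Ham75} for compact targets; see \cite{Sch84} for complete ones. \emph{A smooth map from a compact connected Riemannian manifold with nonempty boundary to a complete manifold of nonpositive sectional curvature is homotopic, relative to the boundary, to a harmonic map that is smooth up to the boundary.}

\begin{theo}\label{sign3}
Let $\ol\Omega$ be a compact connected K\"ahler surface with strictly pseudoconvex boundary $M$, and let $N$ be complete with $K\le0$. If $\varphi\in C^\infty(M,N)$ extends continuously to $\ol\Omega$, then $F_1(\varphi)\geq0$. Moreover, the following are equivalent:
\begin{enumerate}
\item $F_1(\varphi)=0$;
\item $\varphi$ has a pluriharmonic extension in $C^\infty(\ol\Omega,N)$;
\item $\varphi$ is CR-pluriharmonic.
\end{enumerate}
Such a map minimizes $F_1$ in its homotopy class, and so is CR-harmonic.
\end{theo}

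\begin{proof}
Let $u\in C^\infty(\ol\Omega,N)$ be an extension of $\varphi$ that is harmonic for the K\"ahler metric of $\ol\Omega$. In a unitary frame for this metric, $u_{0\bar0}+u_{1\bar1}=0$. Hence
$$S_{01}=|u_{0\bar1}|^2+|u_{0\bar0}|^2-K(u_0,u_1)\geq0,$$
and $-\sigma$ is a nonnegative multiple of the volume form. By \eqref{reilly} and Stokes' theorem,
\begin{equation}\label{fill}
2F_1(\varphi)=\int_M|f|^2\,\theta\wedge d\theta-\int_\Omega\sigma\geq0.
\end{equation}
Equality forces $f=0$ and $\sigma=0$, hence $\eta=0$ and $K(u_0,u_1)=0$ on $\ol\Omega$. So (1) implies (2). Lemma \ref{bdry} shows that (2) implies (3), and Corollary \ref{three} that (3) implies (1). The last assertion holds because extendability depends only on the homotopy class.
\end{proof}

\begin{ex}\label{torus}
Let $\Omega=\{x+iy\in\C^2/i\mathbb Z^2:|x|<1\}$ and $r=\frac12(1-|x|^2)$. On $M$, write $x=(\cos t,\sin t)$, so that $\theta=\cos t\,dy_1+\sin t\,dy_2$. The map $\varphi=t:M\to\R/2\pi\mathbb Z$ does not extend to $\Omega$. Near $M$ it extends as $u=\arg(x_1+ix_2)$, and
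$$\xi:=d^cu|_{TM}=-\sin t\,dy_1+\cos t\,dy_2,\qquad d\xi=\theta\wedge dt,\qquad d\theta=dt\wedge\xi.$$
Since $d\xi$ vanishes on $H$, we have $f=0$. As $\xi\wedge d\xi=\theta\wedge d\theta$, we find $F_1(\varphi)=-\frac12\int_M\theta\wedge d\theta<0$.
\end{ex}

\subsection{Dimension $5$}

\begin{theo}\label{sign5}
Assume that $M^5$ has a pseudo-Einstein contact form with $\Scal\geq0$, and that $K\le0$. Then $F_2(\varphi)\le0$ for every $\varphi\in C^\infty(M,N)$, with equality if and only if $\varphi$ is CR-pluriharmonic.
\end{theo}

\begin{proof}
The inequality follows from \eqref{F2}, since $W_\theta=0$. For the equality case, we keep the notation of the proof of Theorem \ref{five}. As $\lambda|_{TM_t}=d\theta_t$, Stokes' theorem and Lemma \ref{SS} give
\begin{equation}\label{I}
I(t)=\int_{M_t}\sigma\wedge\theta_t=-4\int_{M_t}S_{12}\,\theta_t\wedge d\theta_t^2.
\end{equation}

Suppose that $Q=0$. Since $B$ is trace-free, \eqref{Ddcb} gives $Dd^c_b\varphi\wedge d\theta=0$, so $I(0)=0$. By \eqref{I} and \eqref{S5}, we get $B=0$ and $K(\varphi_1,\varphi_2)=0$. Now $F_2(\varphi)=0$ implies $Q=0$, so it implies that $\varphi$ is CR-pluriharmonic.

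Conversely, let $\varphi$ be CR-pluriharmonic. Then $u_{\alpha\bar\beta}=O(r)$, and we have just seen that $K(\varphi_1,\varphi_2)=0$. The function $K$ is smooth and nonpositive on the total space of $(TN\otimes\C)^{\oplus2}$, so its differential vanishes at its zeros. Hence $K(u_1,u_2)=O(r^2)$, and $S_{12}=O(r^2)$. By \eqref{I} we have $I'(0)=0$, and \eqref{FI} gives $F_2(\varphi)=0$.
\end{proof}

\subsection{Necessity of the curvature condition}

\begin{prop}\label{converse}
Let $n\in\{1,2\}$. If $(-1)^{n+1}F_n\geq0$ on $C^\infty(\Sph^{2n+1},N)$, then $K\le0$.
\end{prop}

\begin{proof}
Fix $a,b\in T_pN\otimes\C$. On the closed unit ball of $\C^{n+1}$, consider
$$u^\varepsilon(z):=\exp_p\big(2\varepsilon\operatorname{Re}(z_1a+z_2b)\big),$$
with boundary value $\varphi^\varepsilon$. In normal coordinates at $p$, this map is linear, and the Christoffel symbols along it are $O(\varepsilon)$. So $\eta=O(\varepsilon^3)$ together with its derivatives. By Lemma \ref{bdry}, the quantities $f$, $B$ and $Q$ are $O(\varepsilon^3)$.

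If $n=1$, the equality in \eqref{fill}, which holds for every extension, and Lemma \ref{SS} give $F_1(\varphi^\varepsilon)=-c\,\varepsilon^4K(a,b)+O(\varepsilon^5)$ with $c>0$.

If $n=2$, we use \eqref{F2} for the standard contact form, which has $W_\theta=0$ and $\Scal>0$. To first order in $\varepsilon$, the vectors $w$ and $\varphi^\varepsilon_\alpha$ are linear combinations of $a$ and $b$. So each curvature term equals $\varepsilon^4K(a,b)$ times a nonnegative function, modulo $O(\varepsilon^5)$. For $K(\varphi^\varepsilon_1,\varphi^\varepsilon_2)$ this function is $|dz_1\wedge dz_2(Z_1,Z_2)|^2$, which is not identically zero. Thus $F_2(\varphi^\varepsilon)=c\,\varepsilon^4K(a,b)+O(\varepsilon^5)$ with $c>0$.

In both cases $K(a,b)\le0$.
\end{proof}

If $N$ is complete with $K\le0$, its universal cover is contractible, so every map from $\Sph^3$ extends to the ball. Theorems \ref{sign3} and \ref{sign5} and Proposition \ref{converse} therefore prove Theorem \ref{sharp}(1).

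\section{CR-harmonic maps in dimension $3$}\label{crit}

Let $M^3$ be starshaped: it bounds a complex collar $\ol X$ with a real vector field $Y$, smooth on $\ol X$, such that $\mathcal L_YJ=0$ and $Yr\neq0$ on $M$. Up to a change of sign, $Yr>0$. For a Sasakian manifold one takes $Y=JR$ on the cone. For a strictly convex domain one takes a radial field. The following identity is of Rellich--Pohozaev type.

\begin{prop}\label{rellich}
For any Riemannian manifold $N$ and any admissible extension $u$ of $\varphi\in C^\infty(M,N)$,
$$d_\varphi F_1(Yu|_M)=-8\int_M(Yr)\big(|Q|^2-K(w,\varphi_1)\big)\,\theta\wedge d\theta.$$
\end{prop}

\begin{proof}
For small $t\geq0$, the flow $\Phi_t$ of $Y$ is defined and holomorphic on a smaller collar. Let $u^t:=u\circ\Phi_t$, with boundary value $\varphi^t$. Then $\chi(u^t)=\Phi_t^*\chi(u)$. The section $f$ attached to $u^t$ depends smoothly on $t$ and vanishes at $t=0$. So \eqref{reilly} gives
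$$2F_1(\varphi^t)=-\int_M\Phi_t^*\chi+O(t^2).$$
Differentiating at $t=0$, and using Lemma \ref{SS} and \eqref{vol}, we obtain
$$2\,d_\varphi F_1(Yu|_M)=-\int_M\iota_Y\sigma=-8\int_M(Yr)\,S_{01}\,\theta\wedge d\theta.$$
By Lemma \ref{bdry}, $u_{1\bar1}=0$ and $S_{01}=2\big(|Q|^2-K(w,\varphi_1)\big)$ on $M$.
\end{proof}

\begin{theo}\label{rigid}
If $M^3$ is starshaped and $K\le0$, then every CR-harmonic map $\varphi:M\to N$ is CR-pluriharmonic, and $F_1(\varphi)=0$.
\end{theo}

\begin{proof}
The left-hand side in Proposition \ref{rellich} vanishes, and the integrand is at least $(Yr)|Q|^2$. So $Q=0$, and $F_1(\varphi)=0$ by Corollary \ref{three}.
\end{proof}

\begin{cor}
Let $\Omega\subset\C^2$ be a bounded strictly pseudoconvex domain containing $0$, whose boundary is transverse to the radial field. Let $N$ be complete with $K\le0$. The CR-harmonic maps $\partial\Omega\to N$ are exactly the boundary values of the pluriharmonic maps in $C^\infty(\ol\Omega,N)$.

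If $N$ is a complex hyperbolic space, a CR-harmonic map which has rank $3$ at one point is a CR map or an anti-CR map.
\end{cor}

\begin{proof}
The boundary is diffeomorphic to $\Sph^3$, so every map extends to $\ol\Omega$. The first assertion follows from Theorems \ref{rigid} and \ref{sign3}.

For the second, the extension $u$ found in the proof of Theorem \ref{sign3} satisfies $K(u_0,u_1)=0$. It has rank at least $3$ on an open set, and there $u_0$ and $u_1$ are linearly independent. In complex hyperbolic space, two independent vectors with $K(a,b)=0$ are both of type $(1,0)$ or both of type $(0,1)$ \cite{Sam86,CT89}. So $u$ is holomorphic or antiholomorphic on an open set, and hence on $\Omega$, since it is real analytic.
\end{proof}

The hypotheses of Theorem \ref{sign3} alone do not give this rigidity.

\begin{ex}\label{tube}
Let $\Sigma=\Gamma\backslash\mathbb D$ be a closed oriented hyperbolic surface. Give $\mathbb D\times\mathbb D$ the holomorphic coordinates $(x,\ol y)$, and let $\Omega$ be the quotient of $\{\mathrm{dist}(x,y)<1\}$ by the diagonal action of $\Gamma$. It is K\"ahler. It is strictly pseudoconvex, because
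$$\log\cosh^2\frac{\mathrm{dist}(x,y)}2=\log\frac{|1-x\ol y|^2}{(1-|x|^2)(1-|y|^2)}$$
is strictly plurisubharmonic. We take for $r$ a function of $\mathrm{dist}(x,y)$. The midpoint map $\varphi:M\to\Sigma$ is a submersion, and it extends to $\ol\Omega$.

We work on the cover. Let $\iota$ be the geodesic symmetry about a point $o\in\mathbb D$, and let $\Psi(x,y):=(\iota y,\iota x)$. This map is antiholomorphic and preserves $r$, so $\Psi^*\theta=-\theta$. It fixes the fibre $\varphi^{-1}(o)$ pointwise, and $\varphi\circ\Psi=\iota\circ\varphi$. Both $\Delta_b$ and the gradient of $F_1$ are local operators, unchanged when $(J,\theta)$ is replaced by $(-J,-\theta)$. Their values on $\varphi$ along this fibre are therefore fixed by $d_o\iota=-\mathrm{id}$, so they vanish. As $o$ is arbitrary, $\varphi$ is CR-harmonic and $w=\frac i2R\varphi$.

Since $\Psi_*R=-R$, the Reeb field is not tangent to the fibres, so $w\neq0$. As $\varphi$ is a submersion, $w$ and $\varphi_1$ are linearly independent, and $K(w,\varphi_1)<0$. If $F_1(\varphi)$ were zero, the equality case of \eqref{fill} and Lemma \ref{bdry} would give $K(w,\varphi_1)=0$. Hence $F_1(\varphi)>0$, and $\varphi$ is not CR-pluriharmonic.
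\end{ex}

\section{Counterexamples in higher dimension}\label{high}

We now prove parts (2) and (3) of Theorem \ref{sharp}, by the classical reduction of equivariant harmonic maps to an ordinary differential equation.

\begin{theo}\label{counter}
Let $0<\delta<1$. Call a complete metric on $\R^{n(n+2)}$ \emph{pinched} if the eigenvalues of its curvature operator lie in $[-1-\delta,-1+\delta]$.
\begin{enumerate}
\item If $n\geq2$, there are a pinched metric and a CR-harmonic map $\varphi:\Sph^{2n+1}\to\R^{n(n+2)}$ which is not CR-pluriharmonic.
\item If $n\geq3$ and $C\in\R$, there are a pinched metric and a map $\varphi:\Sph^{2n+1}\to\R^{n(n+2)}$ with $F_n(\varphi)=C$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $m:=n+1$ and $r:=1-|z|^2$ on the unit ball of $\C^m$. Then $\omega_g=-dd^c\log r$, and the Laplacian of $g$ is
$$L=r\sum(\delta_{jk}-z_j\ol z_k)\partial_j\partial_{\bar k}.$$
Identify $\R^{n(n+2)}$ with the space of trace-free Hermitian $m\times m$ matrices, and put
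$$\Xi(z):=\sqrt{m/n}\,\Big(\frac{zz^*}{|z|^2}-\frac1m\mathrm{Id}\Big).$$
This map takes values in the unit sphere, is constant on punctured complex lines, and induces an immersion of $\C\mathbf P^n$. It is the quotient by $|z|^2$ of a harmonic polynomial of bidegree $(1,1)$, so $L\Xi=-\frac{mr}{1-r}\Xi$. Thus $\Xi$ is a harmonic map to the sphere, with $|d\Xi|_g^2=\frac{mr}{1-r}$ and $g(dr,d\Xi)=0$.

Give the target a metric $h=ds^2+\psi(s)^2g_{\Sph}$ in polar coordinates, and set $V:=\psi^2/2$. Let $\varphi:=(1,\Xi)$. We consider its extensions $u=(s(r),\Xi)$, where $s(r)=1+s_1r+s_2r^2+\cdots$. The tension field and the energy are
\begin{gather*}
\tau(u)=r\Big(r(1-r)\ddot s-(n+r)\dot s-\frac{m\,V'(s)}{1-r}\Big)\partial_s,\\
\frac12\int e\wedge\omega_g^n=c_n\int\Big(\frac{(1-r)^{n+1}}{2r^n}\,\dot s^2+\frac{m(1-r)^{n-1}}{r^{n+1}}\,V(s)\Big)dr,
\end{gather*}
with $c_n>0$. Write $V_k:=V^{(k)}(1)$, and let $[r^j]$ denote the coefficient of $r^j$. The extension is admissible if and only if
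\begin{equation}\label{rec}
(j+1)(j-n)s_{j+1}=j^2s_j+m\,[r^j]\frac{V'(s(r))}{1-r}
\end{equation}
for $0\le j\le n-1$. These equations give $s_1=-\frac mnV_1$, and they determine each $s_j$, $j\le n$, as a polynomial in $V_1,\dots,V_j$. The map $\varphi$ is CR-harmonic as soon as \eqref{rec} also holds for $j=n$. This condition has the form
\begin{equation}\label{obs}
\frac m{n!}s_1^nV_{n+1}+p(V_1,\dots,V_n)=0
\end{equation}
for a polynomial $p$ depending only on $n$.

Next, the logarithmic coefficient of the energy is given by
$$-c_n^{-1}F_n(\varphi)=\tfrac12[r^{n-1}]\big((1-r)^{n+1}\dot s^2\big)+m\,[r^n]\big((1-r)^{n-1}V(s)\big).$$
For $n\geq2$, the coefficient of $s_n$ on the right-hand side is $ns_1+mV_1=0$. Hence, for a polynomial $q$ depending only on $n$,
\begin{equation}\label{top}
-c_n^{-1}F_n(\varphi)=\frac m{n!}s_1^nV_n+q(V_0,\dots,V_{n-1}).
\end{equation}

It remains to choose $\psi$. Let $k\geq3$ and $a\in\R$. Let $\phi$ be a compactly supported smooth function equal to $t^k/k!$ near $t=0$, and set
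$$\psi(s):=\sinh s+a\,\varepsilon^k\phi\Big(\frac{s-1}\varepsilon\Big).$$
Compared with the hyperbolic metric, $V_0,\dots,V_{k-1}$ are unchanged, so $s_1\neq0$, while $V_k$ increases by $a\sinh1$. For fixed $a$, the perturbation tends to $0$ in $C^2$ as $\varepsilon\to0$. The curvature operator has eigenvalues $-\psi''/\psi$ and $(1-\psi'^2)/\psi^2$, so $h$ is pinched for small $\varepsilon$.

If $n\geq3$, we take $k=n$ and choose $a$ so that \eqref{top} gives $F_n(\varphi)=C$. This proves (2).

If $n\geq2$, we take $k=n+1$ and choose $a$ so that \eqref{obs} holds. Then $\varphi$ is CR-harmonic. Suppose that it were CR-pluriharmonic. For an admissible extension we would have $\eta|_{TM}=0$, so $\chi|_{TM}=0$ and $\sigma|_{TM}=0$. Lemma \ref{SS} would then give $K(\varphi_1,\varphi_2)=0$. But $d\varphi$ is injective on $H$, so $\varphi_1$ and $\varphi_2$ are linearly independent, and the curvature operator is negative definite. This contradiction proves (1).
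\end{proof}

\end{document}
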